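# Stationary supersolids in bosonic Rydberg-excited lattice gases with decay and dephasing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersolids of Rydberg-excited lattice bosons subject to decay and dephasing have so far been found only as transients. We show analytically, within Gutzwiller theory, that they can be exactly stationary. For hard-core bosons on the square lattice, a stationary checkerboard supersolid exists if and only if the hopping exceeds an explicit threshold. At weak driving we prove stability against perturbations of every wave vector, with the full van der Waals tail included. The stationary supersolids also exist for large, finite and equal on-site interactions, without any cutoff on the occupation number.

## I. Introduction

Supersolid equilibrium phases have been predicted for Rydberg atoms in several lattice geometries [1–3]. In an experiment the Rydberg level decays at a rate $\Gamma$ and dephases at a rate $\kappa$. Barbier, Geißler and Hofstetter [4] included both processes in a Gutzwiller-decoupled Lindblad equation. Their simulations showed long-lived supersolids, but indicated that the steady state never has a condensate.

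Each of the two orders is known to survive separately. Lee, Häffner and Cross [5] found stationary checkerboards of immobile atoms. Ray, Sinha and Sengupta [6] found homogeneous superfluid fixed points with a rotating phase at $\kappa=0$, and tested their stability numerically. Modulated condensates also occur with engineered dissipation [7] and in pumped polariton fluids [8]. To our knowledge, no stationary supersolid is known for the model of Ref. [4].

We construct such states. For hopping $t_g>0$, Rabi frequency $\Omega>0$ and rates $\Gamma>0$, $\kappa\ge0$, let

$$J=4t_g,\qquad J_c^2=(\Gamma+\kappa)^2+\Omega^2\Big(1+\frac{3\kappa}{2\Gamma}\Big).\tag{1}$$

Within the Gutzwiller theory of Ref. [4] we prove three statements.

1. Hard-core bosons have a stationary supersolid, for some detuning and some repulsive van der Waals strength, if and only if $J>J_c$ (Sec. III).
2. If $\Gamma+\kappa\le3t_g$, there are stationary supersolids at weak driving that attract nearby states on lattices of every even size (Sec. IV A).
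3. These supersolids continue to exist for large finite $U_g=U_{ge}$ (Sec. IV B).

## II. Model and Theory

As in Ref. [4], Rydberg atoms do not hop and obey an on-site blockade ($t_e=0$, $U_e=\infty$). We write $b=b^g$, $w=\Omega/2$, $\gamma=(\Gamma+\kappa)/2$ and $p=1+\kappa/\Gamma$. Each site evolves according to

$$\dot\rho_i=-i[H_i,\rho_i]+\Gamma\,\mathcal D[b^\dagger b^e]\rho_i+\kappa\,\mathcal D[\hat n^e]\rho_i,\tag{2}$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$ and

$$H_i=-\mu(\hat n^g+\hat n^e)+\tfrac{U_g}{2}\hat n^g(\hat n^g-1)+U_{ge}\hat n^g\hat n^e-\delta_i\hat n^e+(w\,b^\dagger b^e-f_ib^\dagger+\text{h.c.}).$$

The sites are coupled through $\phi_i=\langle b\rangle_i$ and $n_i^e=\langle\hat n^e\rangle_i$:

$$f_i=t_g\sum_{j\text{ n.n. }i}\phi_j,\qquad \delta_i=\Delta-2V\sum_{j\ne i}\frac{n^e_j}{|\mathbf x_i-\mathbf x_j|^6}.$$

The square lattice is infinite or has an even period $L$. The hard-core limit is $U_g=U_{ge}=\infty$.

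Since the particle number is conserved, $\mu$ only selects a rotating frame. We call a solution *stationary* if it is time independent for some $\mu$, as in Refs. [6,7]. All densities and all $|\phi_i|$ are then constant in every frame.

Let $S=\sum_{\mathbf r\ne0}|\mathbf r|^{-6}\approx4.659$. Vectors within one checkerboard sublattice contribute $S/8$. With $V_s=3SV/2$, self-consistency on the sublattices 1 and 2 therefore reads

$$f_{1,2}=J\phi_{2,1},\qquad \delta_{1,2}=\Delta-\tfrac16V_s\,(n^e_{1,2}+7n^e_{2,1}).\tag{3}$$

A checkerboard supersolid has $\phi_1\phi_2\neq0$ and $n_1^e\ne n_2^e$. For given local states, the second pair of equations fixes $\Delta$ and $V_s=(\delta_1-\delta_2)/(n_1^e-n_2^e)$.

## III. Gutzwiller steady-state phase boundary

We first solve the single-site problem for $U_{ge}=\infty$ and $0<U_g\le\infty$. The local states are the ground-state Fock states $|n\rangle$ and one Rydberg state $|e\rangle$. A gauge rotation makes $f$ real. Relative to the energy of $|e\rangle$, the Fock states have the Hamiltonian

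$$K=\delta+\mu(1-\hat n^g)+\tfrac{U_g}2\hat n^g(\hat n^g-1)-f(b+b^\dagger).$$

For $\rho=\begin{pmatrix}R&v\\v^\dagger&n^e\end{pmatrix}$, Eq. (2) becomes

$$\begin{aligned}\dot R&=-i[K,R]+iw\,(v\langle1|-|1\rangle v^\dagger)+\Gamma n^e|1\rangle\langle1|,\\ \dot v&=-(iK+\gamma)v+iw(R-n^e)|1\rangle,\\ \dot n^e&=2w\,\mathrm{Im}\,v_1-\Gamma n^e.\end{aligned}\tag{4}$$

Let $f\ne0$. The tridiagonal matrix $K$ has simple eigenvalues $K_\alpha$ and real eigenvectors. At most one overlap $u_\alpha=\langle1|\alpha\rangle$ vanishes, because $u_\alpha=0$ forces $K_\alpha=\delta+\mu$. In the hard-core case none vanishes.

For $u_\alpha\neq0$, put $v_\alpha=u_\alpha(x_\alpha+iy_\alpha)$. In a stationary state, the diagonal and off-diagonal elements of the first line of Eq. (4) give

$$y_\alpha=\frac{\Gamma n^e}{2w},\qquad (K_\alpha-K_{\alpha'})R_{\alpha\alpha'}=wu_\alpha u_{\alpha'}(x_\alpha-x_{\alpha'}).$$

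These elements of $R$ are thus real. The second line then yields $\gamma x_\alpha=K_\alpha y_\alpha$ and fixes $R_{\alpha\alpha}$. Writing $n^e=w^2p/Z$, we obtain on the span of these eigenvectors

$$R=\frac{K^2+\gamma^2+w^2\kappa/\Gamma+w^2|1\rangle\langle1|}{Z},\qquad v=\frac wZ(K+i\gamma)|1\rangle.\tag{5}$$

For finite $U_g$ the trace of $R$ diverges unless $1/Z=0$. Hence, **for $U_g<U_{ge}=\infty$, every stationary state has $f_in_i^e=0$ on every site.** Ref. [4] models this limit by $U_{ge}\gg U_g$, and its numerical finding is in line with this result.

In the hard-core limit, Eq. (5) is normalizable and is the unique stationary state. (Related three-level solutions appear in Refs. [6,9].) With $a=-(\mu+2\delta)$,

$$\phi=\frac{af}Z,\qquad \langle b^e\rangle=-\frac{wf}Z,\qquad Z=\frac{a^2+\mu^2+J_c^2}2+2|f|^2.\tag{6}$$

The formula for $\phi$ also holds at $f=0$. There $\frac{d}{dt}(|\phi|^2+|v_0|^2)=-2\gamma|v_0|^2$, so stationarity forces $v_0=0$ and then $\phi=0$.

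Consider any stationary state, with any spatial pattern, and let $\Phi=\sup_i|\phi_i|$. Since $Z\ge|a|\sqrt{J_c^2+4|f|^2}$ and $|f_i|\le J\Phi$, we have $\Phi\le J\Phi/\sqrt{J_c^2+4J^2\Phi^2}$. A nonzero condensate therefore requires

$$J>J_c,\qquad \Phi^2\le\tfrac14\big(1-J_c^2/J^2\big).\tag{7}$$

Conversely, let $J>J_c$ and $0<x<\sqrt{J^2-J_c^2}$. Take $\mu=0$ and

$$a_{1,2}=J\mp x,\qquad \phi_1=\phi_2=\frac{\sqrt{J^2-J_c^2-x^2}}{2J},\qquad \Delta=\frac J6,\qquad V_s=\frac{J(J^2-x^2)}{2w^2p}.\tag{8}$$

Then $Z_i=Ja_i$, and Eqs. (3) and (6) hold. Both $n^e$ and $\langle b^e\rangle$ alternate between the sublattices in the ratio $(J+x)/(J-x)$.

We conclude that stationary hard-core supersolids exist exactly when $J>J_c$. Letting $x\to0$ shows that the bound (7) is optimal. The mechanism resembles laser cooling: when the spectrum of $K$ is negative, the term $K^2$ in Eq. (5) favors the lower level.

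## IV. Robustness of the supersolid steady states

### A. Time evolution of small perturbations

We make no stability claim for the family (8). The stable states are a second hard-core family, which branches off a density wave.

**The states.** Set $\mu=0$ and $\varepsilon=w^2$. Choose $2\gamma<a_1<a_2$ such that

$$D_1D_2=J^2a_1a_2,\qquad D_i=\tfrac12a_i^2+2\gamma^2.\tag{9}$$

Self-consistency requires $f_2=Ja_1f_1/Z_1$ and $Z_1Z_2=J^2a_1a_2$. The ratio $D/a$ has positive derivative for $a>2\gamma$. For small $f_1>0$ and $\varepsilon$, the implicit function theorem thus gives a solution with $a_2$ shifted by $O(f^2+\varepsilon)$. It has $\phi_1>\phi_2$, $n^e_1>n^e_2$ and

$$\varepsilon V_s=\frac{D_1D_2}{2p\bar a}+O(f^2+\varepsilon),\qquad \bar a=\frac{a_1+a_2}2.$$

The product $j=f_i\phi_i$ is the same on both sublattices and is of order $f^2$.

**The stability conditions.** Define

$$\beta_i=\frac{a_i^2}{D_i}\in(1,2),\qquad \sigma_{1,2}=\frac{\bar aD_{1,2}}{a_{1,2}D_{2,1}},\qquad M=\begin{pmatrix}\sigma_1+\frac16&\frac76\\ \frac76&\sigma_2+\frac16\end{pmatrix}.$$

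Since $\sigma_1\sigma_2>1$, we have $\sqrt{M_{11}M_{22}}>7/6$. Given two numbers $m$ and $q$, let

$$(M\eta)_i=-m+\frac q{\beta_i},\qquad \zeta_i=\frac{\bar aD_i\eta_i}{D_1D_2},\qquad \psi_i=\Big(1-\frac1{\beta_i}\Big)\zeta_i+\frac q{a_i\beta_i},\tag{10}$$

and $\Psi=\psi_1+\psi_2$. Superscripts $m$ and $q$ denote the cases $(m,q)=(1,0)$ and $(0,1)$. We require:

- (C1) $\frac14\le M_{11}/M_{22}\le4$;
- (C2) $\psi_1^m/D_1<\psi_2^m/D_2$;
- (C3) $\Psi^m>0$ and $\Psi^q>0$;
- (C4) $2(\zeta_1^q/D_1+\zeta_2^q/D_2)>(\beta_1+\beta_2)\Psi^q/(D_1+D_2)$.

We show that these conditions imply stability when first $f$ and then $\varepsilon$ are chosen small, independently of $L$. We verify them afterwards.

**Linearization.** Let $\theta_i$ be the phase of $\phi_i$, and rotate each site so that $\phi_i$ is real. Denote the changes of the total density, $|\phi|$, $v_0$, $v_1$ and $n^e$ by

$$\nu,\qquad \phi u,\qquad wfX/Z,\qquad wY/Z,\qquad \varepsilon\pi/Z.$$

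Let $A$ be the average over the four neighbors, $h=(1-A)\theta$ and $m=-\dot\theta$. The field $f$ changes by $f(Au-ih)$. The detuning changes by $d=-W(\pi/Z)$, where $W_{ij}=2\varepsilon V|\mathbf x_i-\mathbf x_j|^{-6}$. Equation (4) gives

$$\begin{aligned}
\dot\nu&=2jh,\qquad \dot h=-(1-A)m,\qquad \dot u=-\tfrac\varepsilon a(h+\mathrm{Im}X),\\
m&=\tfrac{2Z}a\nu+\tfrac\varepsilon a(Au+\mathrm{Re}X-\pi),\\
\dot X&=-(i\delta+\gamma)X+i[d+m+Y+au+(\delta+i\gamma)(Au+ih)],\\
\dot Y&=-(i\delta+\gamma)Y+i[Z\nu-(\delta+i\gamma)d+f^2(X-Au+ih)-2\varepsilon\pi],\\
\dot\pi&=2\,\mathrm{Im}Y-\Gamma\pi.
\end{aligned}\tag{11}$$

We treat this as a real linear system. At wave vector $\mathbf k$ in the reduced zone, $A$ and $W$ are real symmetric $2\times2$ matrices, continuous in $\mathbf k$. The off-diagonal element of $A$ is $\lambda_{\mathbf k}=(\cos k_x+\cos k_y)/2\in[0,1]$, which equals 1 only at $\mathbf k=0$. We must exclude modes $e^{st}$ with $\mathrm{Re}\,s\ge0$.

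**Rydberg modes.** Consider the $(X,Y,\pi)$ block alone at $f=\varepsilon=0$. The variable $X$ is damped and does not act back. Eliminating $Y$ gives

$$[G(s)+W]\frac\pi D=0,\qquad G(s)=\frac Da\Big[s^2+\Gamma s+\frac D2\Big(1-\frac{\kappa}{s+2\gamma}\Big)\Big].$$

We use a standard passivity argument. For $\mathrm{Re}\,s\ge0$, $\mathrm{Im}\,G$ has the sign of $\mathrm{Im}\,s$, so $s$ must be real. Then $G(s)\ge G(0)=\varepsilon V_s\sigma$. It suffices to show that $\sigma+W/(\varepsilon V_s)$ is positive definite.

Evaluate its quadratic form on a vector equal to $\ell\chi$ on sublattice 1 and $-\chi/\ell$ on sublattice 2, with $\ell^4=M_{22}/M_{11}$. The result is

$$\big(\sqrt{M_{11}M_{22}}-\tfrac76\big)\|\chi\|^2+\mathcal E_{12}-\ell^2\mathcal E_{11}-\ell^{-2}\mathcal E_{22}.$$

Here each $\mathcal E$ sums $W_{ij}|\chi_i-\chi_j|^2/(\varepsilon V_s)$ over pairs on the indicated sublattices. In Fourier space we use

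$$1-\cos(k_xr_x)\cos(k_yr_y)\le r_x^2(1-\cos k_x)+r_y^2(1-\cos k_y).$$

This bounds $\mathcal E_{11}+\mathcal E_{22}$ by the nearest-neighbor part of $\mathcal E_{12}$ times $\frac14\sum|\mathbf r|^{-4}\approx0.377$, where the sum runs over nonzero vectors within one sublattice. By (C1), $\ell^{\pm2}\le2$, so the form is positive. By compactness in $\mathbf k$, the block remains uniformly stable for small $f$ and $\varepsilon$.

We can therefore eliminate $X,Y,\pi$, and also $h=s\nu/2j$. With $z=s/\varepsilon$, this leaves

$$(z+C)u=\Sigma_3\nu,\qquad m=\Big(\frac{2Z}a+\varepsilon\Sigma\Big)\nu,\qquad \Sigma=\Sigma_1+\Sigma_2(z+C)^{-1}\Sigma_3.\tag{12}$$

The $2\times2$ matrices $C,\Sigma_1,\Sigma_2,\Sigma_3$ are analytic in $s$, real for real $s$, and continuous in $\mathbf k$ and $\varepsilon$.

At $f=\varepsilon=0$, a static $h$ produces $Y=\pi=0$ and $\mathrm{Re}X=2a\gamma h/D$. Because $h=s\nu/2j$, this response dominates the imaginary part of $\Sigma_1$. For $|s|=O(f)$, entry by entry,

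$$\mathrm{Im}\,\Sigma_1=\frac{\mathrm{Im}\,s}{j}\Big[\mathrm{diag}\Big(\frac{\gamma}{D_i}\Big)+O(f+\varepsilon)\Big].\tag{13}$$

**Amplitude modes.** We next evaluate the coefficients in Eq. (12) at $s=\varepsilon=0$, keeping $z$ free. Put

$$y=-\frac{m+2d}a,\qquad \zeta=\frac{a^2y+4f^2Au}Z,\qquad \psi=\zeta-y,\qquad \Theta=(1-A)u+\psi.$$

Substitution in Eq. (11) verifies the static solution

$$X=\zeta-Au+\frac{a(\delta-i\gamma)\Theta}{(\delta-i\gamma)^2-f^2},\qquad Y=d-(\delta+i\gamma)\zeta+\frac{af^2\Theta}{(\delta-i\gamma)^2-f^2}.$$

Up to $O(f^2)$ corrections to the coefficients of $\zeta$ and $\Theta$, it gives

$$zu=-\frac{2\gamma}D\Theta,\qquad \pi=-p\zeta,\qquad \Sigma\nu=\frac{(1+p)\zeta-\beta\Theta}a.\tag{14}$$

For uniform $m$ and uniform $q=4ju$, inserting $d=W(p\zeta/D)$ into the definitions of $y$ and $\zeta$ yields Eq. (10) to leading order.

Thus $C$ is a positive diagonal matrix times $1-A+jE(\mathbf k)$, with $E$ bounded and continuous. The entries of $E(0)$ sum to $4\Psi^q+O(f^2)$. The trace of $C$ is positive, and its determinant has the sign of

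$$1-\lambda_{\mathbf k}^2+j\,[E_{11}+E_{22}+\lambda_{\mathbf k}(E_{12}+E_{21})]+O(j^2).$$

By (C3), this is positive for all $\mathbf k$ when $f$ is small. So the spectrum of $C$ lies in the open right half-plane for small $s$ and $\varepsilon$. For all other $s$, $|z|$ is large. At fixed $f$ we therefore have $(z+C)^{-1}=O(1/(1+|z|))$ for bounded $s$ with $\mathrm{Re}\,s\geq0$.

**Coupling of sound to the amplitudes.** At $\mathbf k=0$ and $s=\varepsilon=0$, let $r_i=a_i/2Z_i$. Choosing $\nu=r$ corresponds to $m=1$. The eigenvalues $c_1$ and $c_2$ of $C$ are positive, of orders 1 and $j$. By Eq. (14),

$$r^T\Sigma r=g_\infty-\frac{g_1}{z+c_1}-\frac{g_2}{z+c_2}\simeq\sum_i\frac{(1+p)\zeta_i-\beta_i\Theta_i}{2D_i}.\tag{15}$$

To find $g_1$, let $f\to0$ at fixed $z$. Then $\zeta=\zeta^m$, $\psi=\psi^m$ and

$$(z+c_1)(u_1-u_2)=2\gamma\Big(\frac{\psi_2^m}{D_2}-\frac{\psi^m_1}{D_1}\Big),\qquad g_1\to\gamma\Big(\frac{\beta_1}{D_1}-\frac{\beta_2}{D_2}\Big)\Big(\frac{\psi_2^m}{D_2}-\frac{\psi_1^m}{D_1}\Big).$$

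This limit is positive by (C2), since $\beta/D=(a/D)^2$ decreases with $a$.

To find $g_2$, let $f\to0$ at fixed $z/j$. Now $4ju_1$ and $4ju_2$ tend to a common value $q$, and Eq. (14) gives

$$\Theta_i=\frac{D_i(\Psi^m+q\Psi^q)}{D_1+D_2},\qquad q=-\frac{\Psi^m}{\Psi^q+z(D_1+D_2)/(8\gamma j)}.$$

The coefficient of $q$ in Eq. (15) is positive by (C4) and $p\ge1$. With (C3), this gives $g_2>0$.

**Sound modes.** We now fix a small $f$ and let $\varepsilon\to0$. The remaining equation is

$$-s^2\nu=2j(1-A)\Big(\frac{2Z}a+\varepsilon\Sigma\Big)\nu.$$

Without $\Sigma$, the matrix is $(1-A)\,\mathrm{diag}(4f_1^2,4f_2^2)$. Its two eigenvalues $\omega^2$ are distinct for every $\mathbf k$, because $f_1\ne f_2$. Let $r$ be the corresponding real eigenvector. On each branch,

$$-s^2=\omega^2\Big[1+\varepsilon\,\frac{r^T\Sigma r}{r^T(2Z/a)r}+O(\varepsilon^2)\Big].\tag{16}$$

The bracket is analytic in $\varepsilon\Sigma$ and real for real $\Sigma$. This holds uniformly as $\mathbf k\to0$, because the determinant contains the exact factor $1-\lambda_{\mathbf k}^2$. The imaginary part of the remainder is thus $O(\varepsilon^2\|\mathrm{Im}\,\Sigma\|)$.

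The value $\omega=0$ occurs only at $\mathbf k=0$. It is removed by fixing the particle number and discarding the global phase. In all other cases we may take $s=i\omega(1+O(\varepsilon))$, so $\mathrm{Im}\,s>0$ and $|s|=O(f)$. Define

$$I=\mathrm{Im}\,s+\frac{\mathrm{Im}\,z}{1+|z|^2}.$$

Taking divided differences between $(s,z)$ and $(\bar s,\bar z)$ splits $\mathrm{Im}(r^T\Sigma r)$ into three parts.

- The term $\Sigma_1$ contributes at least a positive constant times $\mathrm{Im}\,s$, by Eq. (13).
- The $s$-dependence of $\Sigma_2$, $C$ and $\Sigma_3$ contributes $O(\mathrm{Im}\,s/(1+|z|))=O(\sqrt\varepsilon\,I)$.
- The $z$-dependence contributes $O(\mathrm{Im}\,z/(1+|z|^2))$. For $|s|\ge s_0$, with $s_0$ fixed, this is $O(\varepsilon\,\mathrm{Im}\,s)$. For $|s|<s_0$ with $s_0$ small, the mode is acoustic and $\mathbf k$ is near 0. By Eq. (15), the contribution is then $\mathrm{Im}\,z\sum_lg_l/|z+c_l|^2>0$, up to a small relative error.

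Hence $\mathrm{Im}(r^T\Sigma r)\ge cI$ with $c>0$, while $\|\mathrm{Im}\,\Sigma\|=O(I)$. The right side of Eq. (16) has positive imaginary part, whereas $\mathrm{Im}(-s^2)\le0$. This contradiction shows that every remaining mode decays.

**Verification of the conditions.** Let $a_{1,2}=\bar a(1\mp\xi)$ with $\xi\to0$. Equation (9) gives $\beta_i\to\beta=1+\sqrt{1-4\gamma^2/J^2}$, and (C1) holds. With $\eta_{1,2}=\eta_0\pm\tilde\eta/\xi$, Eq. (10) tends to

$$\begin{aligned}\tfrac73\eta_0-(2\beta-1)\tilde\eta&=-m+q/\beta,\\ -(2\beta-1)\eta_0+(2\beta^2-2\beta+1)\tilde\eta&=q(2-\beta)/\beta,\\ (\beta-1)\eta_0-(\beta^2-2\beta+2)\tilde\eta+q/\beta&=\bar a\Psi/2.\end{aligned}$$

With $P=\beta^2-\beta+2$, the solutions are

$$\tilde\eta^m=-\frac{3(2\beta-1)}{2P},\qquad \bar a\Psi^m=\frac{3(3\beta-\beta^2-1)}P,$$

$$\eta_0^q=\frac{3(3\beta-1)}{2\beta P},\qquad \bar a\Psi^q=\frac{\beta^3-2\beta^2+10\beta-15}{\beta P}.$$

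Condition (C2) follows from $\tilde\eta^m<0$. If $\Gamma+\kappa\le3t_g$, then $1.66<\beta<2$. On this interval $\Psi^m>0$, and the cubic increases from about $0.66$ to $5$, so (C3) holds. Condition (C4) becomes $4\eta_0^q>\bar a\Psi^q$, which holds because $6(3\beta-1)>5$.

The conditions also admit a strong modulation. In units of $\Gamma+\kappa$, take $a_1=3$ and $a_2=9/2$. Then $M_{22}/M_{11}\approx2.57$ and

$$\eta^m\approx(-7.594,\,4.056),\qquad \psi^m\approx(-1.191,\,1.446),$$

$$\eta^q\approx(4.573,\,-2.483),\qquad \psi^q\approx(0.903,\,-0.769).$$

So (C1)–(C3) hold, and (C4) reads $0.295>0.032$. This state has $n_1^e/n_2^e\approx2.1$ and $\phi_1/\phi_2\approx1.2$. For $\Gamma=\kappa=0.1$ MHz it corresponds to $t_g\approx0.099$ MHz, which are the rates and the hopping of Fig. 10 in Ref. [4].

We conclude that, whenever $\Gamma+\kappa\le3t_g$, one choice of $\Omega$, $\Delta$ and $V$ gives a supersolid that is linearly stable at all wave vectors. On each periodic lattice, Lyapunov's linearization theorem shows that nearby states with the same particle number converge to it exponentially, up to a global phase. On each such lattice the attractor also survives small changes of the filling and of $t_g,\Omega,\Delta,V,\Gamma,\kappa$.

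### B. Finite on-site interactions

Section III showed that a finite $U_g$ destroys these states if $U_{ge}=\infty$. We now show that they survive if $U_g=U_{ge}=U$ is large. Fix $\mu=0$ and $f>0$, and let $\delta$ range over a compact interval. In this subsection, $c$ and $C$ are positive constants independent of $U$ and of all level indices.

The Hamiltonians without and with a Rydberg atom are $H_0$ and $H_1-\delta$, where

$$H_{0,1}=\tfrac U2\hat n^g(\hat n^g\mp1)-f(b+b^\dagger).$$

They satisfy the identity

$$H_0b^\dagger-b^\dagger H_1=-f.\tag{17}$$

For $N\ge1$, let $P_N$ and $P_N'$ be their spectral projections near the energy $UN(N-1)/2$. All have rank one, except that $P_1$ has rank two. Different levels $N,N'$ are separated by at least $cU\max(N,N')$, while the hopping elements are $O(\sqrt N)$. The three-term eigenvalue equation then shows that each eigenvector decays by a factor $C/U$ per step away from its unperturbed Fock support.

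For $N\neq N'$ this gives $\|P_NP'_{N'}\|\le(C/U)^{|N-N'+1|}$, while $\|P_{N-1}P_N'\|$ is close to 1. Set $\mathcal N=\sum_NNP'_N$, $B=b^\dagger\mathcal N^{-1/2}$ and $B_{NN'}=P_NBP'_{N'}$. Then $\|B_{NN}\|=1+O(1/U)$, and Eq. (17) gives

$$\|B_{NN'}\|\le\frac{(C/U)^{|N-N'+1|+1}}{\max(N,N')^{3/2}}\quad(N\ne N'),\qquad \|B_{N-1,N}\|\ge\frac c{UN^{3/2}}.\tag{18}$$

A decay event thus lowers $N$ much more often than it raises it.

Temporarily restrict $H_0$, $H_1$ and $B$ to $N\le N_{\max}$, and take any stationary state of the resulting finite Lindblad equation. Write its blocks as $R$, $v\mathcal N^{-1/2}$ and $\mathcal N^{-1/2}T\mathcal N^{-1/2}$. They obey

$$\begin{aligned}i[H_0,R]&=iw(vB^\dagger-Bv^\dagger)+\Gamma BTB^\dagger,\\ i(H_0v-vH_1)&=-(i\delta+\tfrac\kappa2)v-iwBT+(iwRB-\tfrac\Gamma2vB^\dagger B)\mathcal N,\\ i[H_1,T]&=-\big[\mathcal NB^\dagger(iwv+\tfrac\Gamma2BT)+\text{h.c.}\big].\end{aligned}\tag{19}$$

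Let $x_{NN'}$ be the largest norm among the $(N,N')$ blocks of $R,v,v^\dagger,T$. For $N\neq N'$, the maps on the left have inverses bounded by $C/[U\max(N,N')]$. On the right, each coefficient is at most $C\max(N,N')$ times up to two blocks of $B$. A diagonal unknown enters only together with an off-diagonal block of $B$. Solving for the off-diagonal unknowns by a Neumann series gives

$$x_{NN'}\le\sum_l(C/U)^{1+|N-l|+|N'-l|}\,l^{-3/2}x_{ll}.\tag{20}$$

Ratios such as $N/l\le1+|N-l|$ have been absorbed into $C$.

For $N\ge2$, let $Q$ project onto the levels $\ge N$ in both sectors, and put $F=QB-BQ$. Stationarity of $\mathrm{tr}\,Q\rho$ reads

$$2w\,\mathrm{Im}\,\mathrm{tr}(Fv^\dagger)+\Gamma\,\mathrm{Re}\,\mathrm{tr}(FTB^\dagger)=0.$$

One term of this sum is $-\Gamma\|B_{N-1,N}\|^2T_{NN}$. By Eqs. (18) and (20), all the others together are $O(U^{-2}N^{-3}e_N)$, where

$$e_N=U^{-1}\sum_l4^{-|N-l|}x_{ll}.$$

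Hence $T_{NN}=O(e_N)$.

Now divide the $(N,N)$ elements of the last two lines of Eq. (19) by $N$. The third line gives $\mathrm{Im}\,v_{NN}=O(e_N)$. The real and imaginary parts of the second line give the same bound for $\mathrm{Re}\,v_{NN}$ and $R_{NN}$, respectively. Thus $x_{NN}\le Ce_N$ for $N\ge2$. Multiplying by $2^N$, summing, and using $x_{11}\le1$, we find for large $U$

$$\sum_{N\ge2}2^Nx_{NN}\le C/U.\tag{21}$$

This bound is uniform in $N_{\max}$. A subsequence therefore converges to a stationary state of the untruncated equation. Its $(1,1)$ block solves the hard-core equations up to $O(1/U)$. These have a unique normalized solution, so $\phi$ and $n^e$ converge to their hard-core values as $U\to\infty$, uniformly in $\delta$. Stationarity of the local particle number makes $\phi$ real.

It remains to restore self-consistency. The stationary states obeying Eq. (21) form a nonempty compact convex set whose graph over $\delta$ is closed. The attainable values of $\phi$ therefore have the intermediate value property.

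For every supersolid of Secs. III and IV A, $\partial\phi/\partial a=f(Z-a^2)/Z^2$ is nonzero on both sublattices. Keeping $f_1$ and $f_2$ fixed, we can thus recover exactly the same $\phi_1$ and $\phi_2$ by shifts of $\delta_1$ and $\delta_2$ that vanish as $U\to\infty$. Equation (3) then determines slightly shifted values of $\Delta$ and $V>0$.

We conclude that for $J>J_c$ and all sufficiently large finite $U_g=U_{ge}$, the untruncated equations have stationary checkerboard supersolids.

## V. Conclusions and outlook

In Gutzwiller theory, decay and dephasing need not limit the lifetime of a Rydberg supersolid. For hard-core bosons, $4t_g>J_c$ is necessary and sufficient for a stationary supersolid, and Eq. (7) is the optimal bound on its condensate. Stable supersolids exist for $\Gamma+\kappa\le3t_g$, while no stationary condensate exists for $\Gamma+\kappa\ge4t_g$. For soft-core bosons the ratio of the on-site interactions matters: the states disappear for $U_{ge}=\infty$ and persist for large $U_{ge}=U_g$.

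Stability has been proved only for hard-core bosons at small condensate and weak driving, and we have not quantified how small these must be. Stability at finite $U$ remains open. As in Ref. [4], correlations between sites are neglected, which is known to overestimate Rydberg order in two dimensions [10]. Determining their effect on these steady states is the natural next step.
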